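# Matrix chaos and the first four moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a rectangular random matrix whose entries are holomorphic polynomials in complex Gaussian variables, with arbitrary dependence between the entries. The polynomials have no constant term, and are either homogeneous of one arbitrary degree or of bounded degree. We prove that the spectral distribution of $CC^*$ converges to the Marchenko–Pastur law as soon as its first four moments do. The estimate is polynomial in the moment errors, and uniform in the dimension and the order of the chaos. Three moments do not suffice. Without holomorphy no finite number does, even for Gaussian matrices. A transfer principle nevertheless gives a finite moment criterion for the joint semicircular, or $q$-Gaussian, convergence of Hermitian matrices with entries in a real Wiener chaos. In particular, two mixed moments decide whether a Hermitian Gaussian matrix of bounded variance is asymptotically free from an independent copy.

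## 1. Introduction and background

Write $I_n^W(f)$ and $I_n^S(f)$ for the $n$-fold integrals of a kernel $f$ against classical and free Brownian motion. In both settings the method of moments reduces to a single computation.

**Theorem 1.1** (Nualart, Peccati [21]; Kemp, Nourdin, Peccati, Speicher [17]). *Fix $n\ge2$. Real integrals $I_n^W(f_k)$ of variance $1$ converge to the standard normal law if and only if their fourth moments tend to $3$. Self-adjoint integrals $I_n^S(f_k)$ of variance $1$ converge to the standard semicircular law if and only if their fourth moments tend to $2$.*

The first statement concerns $1\times1$ random matrices. The second concerns functionals of Hermitian Brownian motion after the dimension has been sent to infinity, when all crossing pairings have already disappeared. For matrices with dependent entries, the disappearance of crossings is the main thing to be proved. It is usually derived from independence, symmetry or a bound on correlations. We show that it can instead be read from finitely many moments of the spectrum.

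Let $g=(g_1,\dots,g_d)$ be independent standard complex Gaussian variables. A *holomorphic chaos matrix of spread $L$* is a matrix $C=F(g)$, where $F:\mathbb C^d\to\mathbb C^{N\times M}$ is a holomorphic polynomial whose monomials all have degrees in $[n,Ln]$, for some integer $n\ge1$. Every nonconstant homogeneous polynomial has spread $1$. Every polynomial of degree at most $L$ with $F(0)=0$ has spread $L$.

Let $\mu_C$ be the empirical eigenvalue distribution of $CC^*$. Put $m_r(C)=\mathbb E\operatorname{tr}(CC^*)^r$, where $\operatorname{tr}=N^{-1}\operatorname{Tr}$. The first four moments $m_r(\lambda)$ of the Marchenko–Pastur law $\mu_\lambda$ are
$$1,\qquad 1+\lambda,\qquad 1+3\lambda+\lambda^2,\qquad 1+6\lambda+6\lambda^2+\lambda^3 .$$
Our main result is the following.

**Theorem 1.2.** *Fix $L\ge1$. Let $C_k$ be $N_k\times M_k$ holomorphic chaos matrices of spread $L$, with $N_k/M_k\to\lambda\in(0,\infty)$. Consider the statements:*

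1. *$m_r(C_k)\to m_r(\lambda)$ for $r=1,2,3,4$.*
2. *$\mu_{C_k}\to\mu_\lambda$ weakly, in probability.*

*Then (1) implies (2). If $\sup_k m_5(C_k)<\infty$, they are equivalent.*

**Remark 1.3.** The coefficients, the number $d$ of variables and the order $n$ may depend on $k$ in any way. The theorem covers every circularly symmetric complex Gaussian matrix, whatever its covariance. It also covers ordinary, Hadamard and tensor products of independent such matrices, and contractions of arbitrarily large networks of independent complex Gaussian tensors. The fifth moment is used only for uniform integrability in the converse.

The mechanism is clearest in the first chaos. Call $G=\sum_i g_iA_i$ a *balanced Gaussian matrix* if
$$\sum_iA_iA_i^*=I_N,\qquad \sum_iA_i^*A_i=\lambda I_M,\qquad \lambda=N/M .$$
Define Hermitian block matrices $T,T'$ and a number $\Theta(G)\ge0$ by
$$T_{ij}=A_j^*A_i,\qquad T'_{ij}=A_jA_i^*,\qquad \Theta(G)=N^{-1}\bigl(\operatorname{Tr}T^4+\operatorname{Tr}T'^4\bigr).$$

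**Theorem 1.4.** *A balanced Gaussian matrix satisfies*
$$m_4(G)-m_4(\lambda)-4(1+\lambda)\bigl(m_3(G)-m_3(\lambda)\bigr)=\Theta(G).\tag{1.1}$$
*For balanced Gaussian matrices $G_k$ with aspect ratios tending to $\lambda\in(0,\infty)$, we have $\mu_{G_k}\to\mu_\lambda$ in probability if and only if $\Theta(G_k)\to0$.*

We next turn to Hermitian matrices and real chaos. Let $f$ be a symmetric function on $\{1,\dots,d\}^n$ whose values are Hermitian $N\times N$ matrices. Let $\xi,\xi'$ be independent standard Gaussian vectors in $\mathbb R^d$, and set $g=(\xi+\mathrm i\xi')/\sqrt2$. With colons denoting Wick products, put
$$X=\frac1{\sqrt{n!}}\sum_{\mathbf i}f(\mathbf i):\!\xi_{i_1}\cdots\xi_{i_n}\!:\,,\qquad C=\frac1{\sqrt{n!}}\sum_{\mathbf i}f(\mathbf i)\,g_{i_1}\cdots g_{i_n}.\tag{1.2}$$
Thus $X$ is the general Hermitian matrix with entries in the $n$th chaos of $\xi$, and $C$ is its Segal–Bargmann transform. Let $X(\theta)$ be $X$ evaluated at $\xi\cos\theta+\xi'\sin\theta$. Define block matrices
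$$(f\overset{p}{\frown}f)_{\mathbf a\mathbf b}=\sum_{\mathbf s\in\{1,\dots,d\}^p}f(\mathbf a,\mathbf s)f(\mathbf s,\mathbf b),\qquad T_{\mathbf i\mathbf j}=f(\mathbf j)f(\mathbf i),\qquad P_{\mathbf i\mathbf j}=f(\mathbf i)f(\mathbf j).$$
The norms in the following transfer principle are the Schatten norms of Section 1.1.

**Theorem 1.5.** *Fix $n\ge1$ and $q\in[-1,1]$. Let $X_k,C_k$ be as in (1.2), with $\mathbb E\operatorname{tr}X_k^2=1$ and $\sup_k\mathbb E\operatorname{tr}X_k^{2r}<\infty$ for every $r$. The following are equivalent.*

1. *The moments $m_2(C_k),m_3(C_k),m_4(C_k)$ tend to $2,\ 5+q^3,\ 14+8q^3+2q^4$, and $\mathbb E\operatorname{tr}X_k^4\to2+q$. For $q=0$ the last condition may be omitted.*
2. *$\|\mathbb EX_k^2-I\|_2\to0$, $\ \|f_k\overset{p}{\frown}f_k\|_2\to0$ for $0<p<n$, and $\|T_k-qP_k\|_4\to0$.*
3. *For all $r$ and $\theta_1,\dots,\theta_r$,*
$$\mathbb E\operatorname{tr}X_k(\theta_1)\cdots X_k(\theta_r)\longrightarrow\sum_\pi q^{\operatorname{cr}(\pi)}\prod_{\{a,b\}\in\pi}\cos^n(\theta_a-\theta_b),$$
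*where $\pi$ runs over the pairings of $\{1,\dots,r\}$ and $\operatorname{cr}(\pi)$ counts crossings.*

*In that case, any fixed number of independent copies of $X_k$ converges in moments to a standard $q$-Gaussian family* [7].

For $q=0$ the limit is semicircular. For $N=1$ we have $T=P$, and (2) with $q=1$ is the contraction condition of [21]. For $n=1$ we obtain the exact scope, for identically distributed Gaussian matrices, of Voiculescu's asymptotic freeness theorem [23].

**Corollary 1.6.** *Let $X_k$ be centered Hermitian Gaussian matrices with $\mathbb E\operatorname{tr}X_k^2=1$ and $\mathbb EX_k^2$ bounded in operator norm. Let $Y_1,Y_2,\dots$ be independent copies of $X_k$. The following are equivalent as $k\to\infty$.*

1. *$Y_1$ and $Y_2$ are asymptotically free with respect to $\mathbb E\operatorname{tr}$.*
2. *$(Y_j)_{j\ge1}$ converges in moments to a free standard semicircular family.*
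3. *$\mathbb E\operatorname{tr}(Y_1^2Y_2^2)\to1$ and $\mathbb E\operatorname{tr}(Y_2Y_1Y_3Y_2Y_4Y_3Y_1Y_4)\to0$.*

Neither the number four nor the role of holomorphy is an artifact of the proof.

**Proposition 1.7.**

1. *There are balanced square Gaussian matrices with $(m_1,m_2,m_3)\to(1,2,5)$ that do not obey the Marchenko–Pastur law.*
2. *For each $r$, there are Hermitian Gaussian matrices with $\mathbb EX_k^2=I$ whose first $r$ moments tend to the semicircular ones, and whose limiting spectral distribution has finite support.*
3. *There are Hermitian Gaussian matrices with $\mathbb EX_k^2=I$ that obey the semicircle law but are not asymptotically free from an independent copy.*

Theorem 1.2 will follow from a bound in the Wasserstein distance $W_1$.

**Theorem 1.8.** *There is an absolute constant $c>0$ with the following property. Let $C$ be a holomorphic chaos matrix of spread $L$, with $m_1(C)=1$ and $\lambda=N/M\in[\Lambda^{-1},\Lambda]$. Then*
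$$\mathbb E\,W_1(\mu_C,\mu_\lambda)\le K\Delta^c,\qquad \Delta=\sum_{r=2}^4|m_r(C)-m_r(\lambda)|,$$
*where $K$ depends only on $L$ and $\Lambda$.*

The exponent we obtain is very small, and we have not optimized it. We do not know whether the dependence on $L$ can be removed.

Theorem 1.1 has been extended to $q$-Brownian chaos [13], to Wasserstein bounds in every Wigner chaos [9], and to certain sums of chaoses (see [11] and its references). Nourdin and Peccati [20] characterized free Poisson limits in Wigner chaos by a combination of third and fourth moments. In all of these results the weight of a crossing is prescribed by the ambient space.

For random matrices, the Marchenko–Pastur law with independent columns was studied by Bai and Zhou [1], and Yaskov [24] gave necessary and sufficient conditions in that setting. Sufficient conditions for free behavior of general Gaussian matrices are due to Tropp [22] and to Bandeira, Boedihardjo and van Handel [2]. See [5, 6] for nonlinear models and [4] for $q$-Gaussian limits. We know of no earlier result deducing the limiting spectrum from finitely many of its moments under arbitrary dependence.

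Several of our tools have precedents.

- The matrix $T-qP$ and the use of creation and annihilation operators appear in work of Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [3], where they give upper bounds on operator norms.
- Controlling all diagrams by a four-cycle is the idea behind quasirandom graphs [12].
- Hankel forms on Fock space were developed in [16].
- Section 3 uses a conditionally Gaussian linearization in the spirit of [14], an error term of second-order Poincaré type [10], and Fourier test functions as in [17].

Sections 1.1–1.3 fix notation. Section 2 is combinatorial and treats the results numbered 1.4 to 1.7. Section 3 compares a holomorphic chaos matrix with a mixture of balanced Gaussian matrices. Section 4 proves Theorems 1.8 and 1.2. A balancing lemma is proved in the Appendix.

### 1.1. Schatten norms

For a possibly random matrix $Y$ of any shape, including a block matrix, put
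$$\|Y\|_p=\bigl(N^{-1}\mathbb E\operatorname{Tr}|Y|^p\bigr)^{1/p},\qquad \langle Y,Z\rangle=N^{-1}\mathbb E\operatorname{Tr}Y^*Z .$$
The normalization is always by the number $N$ of rows of the original random matrix. The operator norm is $\|Y\|$. We mostly use Hölder's inequality in the form
$$|N^{-1}\mathbb E\operatorname{Tr}(WUV)|\le\|W\|_4\|U\|_2\|V\|_4 .\tag{1.3}$$
We also use the Clarkson–McCarthy inequality [18],
$$\|U+V\|_4^4+\|U-V\|_4^4\le8\bigl(\|U\|_4^4+\|V\|_4^4\bigr),\tag{1.4}$$
and the noncommutative Khintchine inequality [8]. The latter implies that a centered Hermitian Gaussian matrix satisfies
$$\mathbb E\operatorname{tr}X^{2r}\le(2r)^r\|\mathbb EX^2\|^r.\tag{1.5}$$

### 1.2. The Marchenko–Pastur law

For an $N\times M$ matrix $Y$ and $\operatorname{Im}z>0$, set
$$\widehat Y=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad s_Y(z)=N^{-1}\operatorname{Tr}(z-\widehat Y)^{-1}=\int\frac{2z\,\mu_Y(dx)}{z^2-x}+\frac{\lambda^{-1}-1}{z},$$
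where $\lambda=N/M$. Define $s_\lambda(z)$ by the last expression, with $\mu_\lambda$ in place of $\mu_Y$. The functions
$$b_1=\int\frac{z\,\mu_\lambda(dx)}{z^2-x},\qquad b_2=\lambda b_1+\frac{1-\lambda}z$$
are Cauchy transforms of probability measures, so $\operatorname{Im}b_j<0$ and $|b_j|\le1/\operatorname{Im}z$. The usual quadratic equation for the Cauchy transform of $\mu_\lambda$ (see [19]) gives
$$b_1^{-1}=z-b_2,\qquad b_2^{-1}=z-\lambda b_1,\qquad s_\lambda=b_1+\lambda^{-1}b_2.\tag{1.6}$$

### 1.3. Alternating pairings

Place $1,\dots,2r$ on a circle. A pairing is *alternating* if every pair joins an odd point to an even point. We need the list of these $r!$ pairings for $r\le4$.

- For $r=2$, both are noncrossing.
- For $r=3$, five are noncrossing. The sixth is $\pi_\triangle=\{14,25,36\}$, with three crossings.
- For $r=4$, fourteen are noncrossing. Eight consist of a pair of neighbors $\{a,a+1\}$ and a copy of $\pi_\triangle$, with $a$ odd in four cases and even in four. The last two are $\pi_\#=\{14,27,36,58\}$ and its rotation by one step, each with four crossings.

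## 2. Central limit theorems

**Proof of Theorem 1.4.** Wick's formula expresses $m_r(G)$ as a sum over alternating pairings. A pair of neighbors can be deleted at the cost of a factor $1$ if it has the form $A_iA_i^*$, and $\lambda$ if it has the form $A_i^*A_i$. Each noncrossing pairing therefore has the same value as for a matrix with independent identically distributed entries. These values sum to $m_r(\lambda)$.

Let $t$ be the value of $\pi_\triangle$. The value of $\pi_\#$ is
$$N^{-1}\sum_{i,j,k,l}\operatorname{Tr}\bigl(A_jA_i^*\,A_kA_j^*\,A_lA_k^*\,A_iA_l^*\bigr)=N^{-1}\operatorname{Tr}T'^4,$$
and that of its rotation is $N^{-1}\operatorname{Tr}T^4$. Section 1.3 now gives
$$m_3(G)=m_3(\lambda)+t,\qquad m_4(G)=m_4(\lambda)+4(1+\lambda)t+\Theta(G).$$
This proves (1.1).

All moments of $G_k$ are bounded, by (1.5) applied to $\widehat G_k$. Convergence to $\mu_\lambda$ thus implies convergence of moments, and so $\Theta(G_k)\to0$. The converse follows from Proposition 4.1 below. ∎

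**Remark 2.1.** The criterion of [2] is the smallness of $v^2$, the operator norm of the covariance matrix of the entries. For block vectors $x,y$,
$$x^*Ty=\sum_{a,b,c}\Bigl(\sum_i\bar x_{ib}(A_i)_{ac}\Bigr)\Bigl(\sum_jy_{jc}\overline{(A_j)_{ab}}\Bigr).$$
Cauchy–Schwarz gives $\|T\|\le v^2$, and likewise $\|T'\|\le v^2$. Since $\|T\|_2^2=1$ and $\|T'\|_2^2=\lambda$, we get $\Theta\le(1+\lambda)v^4$. There is no reverse bound: replacing $G$ by $G\otimes I_m$ preserves $\Theta$ and multiplies $v^2$ by $m$.

We now work under the hypotheses of Theorem 1.5 and suppress $k$. Take $r$ vertices on a circle, each carrying $n$ slots. A *diagram* $\Gamma$ is a pairing of the slots with no pair inside a vertex. Its value is
$$D(\Gamma)=\sum\operatorname{tr}f(\mathbf i_1)\cdots f(\mathbf i_r),$$
the sum being over labelings of the slots that agree on each pair. Since $f$ is symmetric, this depends only on the numbers $\Gamma_{ab}$ of pairs joining vertices $a$ and $b$.

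Let $X^1,\dots,X^r$ be $X$ evaluated at jointly Gaussian standard vectors with cross-covariances $\rho_{ab}I_d$. The diagram formula for Wick products [15] reads
$$\mathbb E\operatorname{tr}X^1\cdots X^r=(n!)^{-r/2}\sum_\Gamma D(\Gamma)\prod_{a<b}\rho_{ab}^{\Gamma_{ab}}.\tag{2.1}$$
Similarly, $m_r(C)$ is $(n!)^{-r}$ times the sum of $D(\Gamma)$ over the diagrams on $2r$ vertices that only join odd vertices to even ones.

**Lemma 2.2.** *For each fixed $\Gamma$, the value $D(\Gamma)$ is bounded in $k$. If some vertex is joined to two distinct vertices, then*
$$|D(\Gamma)|\le K_\Gamma\max_{0<p<n}\|f\overset p\frown f\|_2^{1/2},$$
*with $K_\Gamma$ independent of $k$.*

*Proof.* The right side of (2.1) is a polynomial of fixed degree in the $\rho_{ab}$. By Hölder's inequality it is bounded by $\|X\|_r^r$ on the set of correlation matrices, which has nonempty interior. Its coefficients are therefore bounded, and this proves the first claim.

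Consider an arc of consecutive vertices. Multiply their kernels, sum over the pairs internal to the arc, and divide the remaining slots into row and column indices. This defines a block matrix $U$, whose adjoint comes from the reversed arc. Both $\|U\|_2^2$ and $\|U\|_4^4$ are values of diagrams, so
$$\|U\|_2+\|U\|_4=O(1).\tag{2.2}$$

Suppose a vertex is joined to two distinct vertices. Split the rest of the circle into two arcs containing one of these each. The vertex has $p$ slots joined to the first arc and $n-p$ joined to the second, with $0<p<n$. Hence
$$D(\Gamma)=N^{-1}\operatorname{Tr}(f_{[p]}UV).$$
Here $f_{[p]}$ is $f$ viewed as a $d^{n-p}\times d^p$ block matrix, and $U,V$ come from the two arcs. The pairs joining the arcs form the index summed in the product $UV$. As $f_{[p]}f_{[p]}^*=f\overset p\frown f$, the claim follows from (1.3) and (2.2). ∎

Every other diagram joins the vertices two by two, according to a pairing $\pi$. There are $(n!)^{r/2}$ such diagrams for each $\pi$, with a common value $D(\pi)$.

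**Proof of Theorem 1.5.** Suppose that $\pi$ contains a pair of neighbors, and let $\pi^-$ be obtained by deleting it. Since $\sum_{\mathbf i}f(\mathbf i)^2=\mathbb EX^2$, Cauchy–Schwarz and (2.2) give
$$D(\pi)-D(\pi^-)=O\bigl(\|\mathbb EX^2-I\|_2\bigr).\tag{2.3}$$

(1)⇒(2). Counting the diagrams on four vertices yields
$$m_2(C)=2+2\|\mathbb EX^2-I\|_2^2+\sum_{p=1}^{n-1}\binom np^2\|f\overset p\frown f\|_2^2 .$$
This proves the first two assertions of (2). By Lemma 2.2, (2.3) and Section 1.3, we then have, up to $o(1)$,
$$m_3(C)=5+D(\pi_\triangle),\qquad m_4(C)=14+8D(\pi_\triangle)+2\|T\|_4^4,\qquad \mathbb E\operatorname{tr}X^4=2+\langle T,P\rangle .$$
Thus $\|T\|_4\to|q|$, which settles the case $q=0$.

In general we also have $\langle T,P\rangle\to q$. The matrices $P$ and $\mathbb EX^2$ have the same nonzero eigenvalues. The latter is bounded in every $\|\cdot\|_p$ and tends to $I$ in $\|\cdot\|_2$, so $\|P\|_p\to1$ for $1\le p<\infty$. Therefore
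$$\|T+qP\|_4\ge\frac{|\langle T+qP,P\rangle|}{\|P\|_{4/3}}\longrightarrow2|q| .$$
Inequality (1.4) now forces $\|T-qP\|_4\to0$.

(2)⇒(3). We show that $D(\pi)\to q^{\operatorname{cr}(\pi)}$, by induction on the number of pairs plus the number of crossings. If $\pi$ has a pair of neighbors, use (2.3).

Otherwise choose a pair $\{a,b\}$ with $a<b$ and $b-a$ minimal. The pair containing $a+1$ must cross it. Exchanging the points $a$ and $a+1$ gives a pairing $\pi'$ with exactly one crossing fewer. Cut the remaining points into two arcs just after $b$. Then
$$D(\pi)-qD(\pi')=N^{-1}\operatorname{Tr}\bigl((T-qP)UV\bigr),$$
which tends to $0$ by (1.3) and (2.2). This completes the induction. Formula (2.1) and Lemma 2.2 give (3), and also the assertion about independent copies.

(3)⇒(1). We have $\xi\cos\theta+\xi'\sin\theta=(e^{-\mathrm i\theta}g+e^{\mathrm i\theta}\bar g)/\sqrt2$. So $X(\theta)$ is a trigonometric polynomial of degree $n$, in which the coefficient of $e^{-\mathrm in\theta}$ is $2^{-n/2}C$. Consequently $C$ and $C^*$ are fixed linear combinations of $2n+1$ matrices $X(\theta_j)$.

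Since $\mathbb E\operatorname{tr}C^2=0$ and $\mathbb E\operatorname{tr}CC^*=1$, multilinearity shows that $m_r(C)$ tends to the sum of $q^{\operatorname{cr}(\pi)}$ over alternating pairings. Section 1.3 evaluates these sums. The limit of $\mathbb E\operatorname{tr}X^4$ is a special case of (3). ∎

**Proof of Corollary 1.6.** By (1.5), Theorem 1.5 applies with $n=1$ and $q=0$. The two moments in (3) equal $1+\|\mathbb EX^2-I\|_2^2$ and $\|T\|_4^4$. Hence (3) implies (2). Clearly (2) implies (1) and (3).

Assume (1), so that every subsequential limit $(x,y)$ of $(Y_1,Y_2)$ is a free pair. The variables $x$, $y$ and $(x+y)/\sqrt2$ have the same moments. Their free cumulants thus satisfy $\kappa_r=2^{1-r/2}\kappa_r$, and $x,y$ are standard semicircular. This is condition (3) of Theorem 1.5, and (2) follows. ∎

**Proof of Proposition 1.7.** Let $\gamma_1,\dots,\gamma_d$ be anticommuting Hermitian involutions, and let $d\to\infty$.

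For (1), take the direct sum of $g_0I$ and $d^{-1/2}\sum_ag_a\gamma_a$, the two blocks having equal size. An alternating pairing has value $1$ in the first block and $(-1)^{\operatorname{cr}(\pi)}+O(1/d)$ in the second. The first four moments tend to $1,2,5,16$. All moments are bounded, so the Marchenko–Pastur law fails.

For (2) and (3), let $B_1,\dots,B_4$ be independent copies of $d^{-1/2}\sum_a\xi_a\gamma_a$, acting on the four factors of a tensor product. Each has two opposite eigenvalues of equal multiplicity, which tend to $\pm1$. Given a probability measure $\nu$ on the unit sphere of $\mathbb R^4$, let $X$ be the direct sum of the matrices $\sum_jx_jB_j$ over a finite list of unit vectors $x$ whose empirical measure tends to $\nu$. Then $\mathbb EX^2=I$. The limiting spectral distribution is the law of $\sum_j\pm x_j$, with independent uniform signs and $x\sim\nu$.

If $\nu$ is uniform, this is the law of $2x_1$, which is standard semicircular. By Carathéodory's theorem, some finitely supported $\nu$ agrees with the uniform measure on all polynomials of degree at most $r$. This proves (2).

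For (3), take $\nu$ uniform. On the summand indexed by $x$, conjugation by the block diagonal unitary formed from the involutions turns $T$ into
$$d^{-1}\bigl[x_jx_l\,(1-2\delta_{jl}+2\delta_{jl}\delta_{ab})\bigr]_{(j,a),(l,b)}\otimes I .$$
The $4\times4$ matrix $[x_jx_l(1-2\delta_{jl})]$ has Frobenius norm $1$, hence operator norm at least $1/2$. Therefore $\|T\|_4\ge1/2-2/d$, and Corollary 1.6 excludes asymptotic freeness. ∎

## 3. Malliavin calculus for holomorphic matrices

The diagram method needs a fixed order and bounds on all moments. Neither is available in Theorem 1.8, so we proceed analytically. From now on $C=F(g)$ is as in that theorem, with degrees in $[n,Ln]$. The letter $K$ denotes constants depending only on $L$ and $\Lambda$.

### 3.1. Hankel matrices

To any matrix-valued holomorphic polynomial $E$, associate the block matrix
$$(H_E)_{\alpha\beta}=\frac{\partial^{\alpha+\beta}E(0)}{\sqrt{\alpha!\,\beta!}},\qquad\alpha,\beta\in\mathbb N^d .$$
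It has finitely many nonzero blocks, and
$$\mathbb E\,E(g)E(g)^*=(H_EH_E^*)_{00},\qquad\|E(g)\|_4=\|H_E\|_4 .\tag{3.1}$$
The first identity is the orthogonality of monomials. For the second, compare Taylor coefficients in
$$\mathbb E\,e^{x\cdot g}e^{y\cdot\bar g}e^{x'\cdot g}e^{y'\cdot\bar g}=e^{x\cdot y}e^{x'\cdot y}e^{x'\cdot y'}e^{x\cdot y'} .$$
With $H=H_E$, this gives $\mathbb E\operatorname{Tr}(EE^*)^2=\sum\operatorname{Tr}H_{\alpha\beta}(H_{\gamma\beta})^*H_{\gamma\delta}(H_{\alpha\delta})^*=\operatorname{Tr}(HH^*)^2$.

Now let $H=H_F$. Let $\Pi$ be the projection onto the indices $\alpha\ne0$, and put $H^\circ=\Pi H\Pi$.

**Lemma 3.1.** *We have*
$$m_2(C)-1-\lambda\ \ge\ \|\mathbb ECC^*-I\|_2^2+\|\mathbb EC^*C-\lambda I\|_2^2+\|H^\circ\|_4^4 .$$

*Proof.* Since $F(0)=0$, we can write $H=\begin{pmatrix}0&u\\v&H^\circ\end{pmatrix}$, with $uu^*=\mathbb ECC^*$ and $v^*v=\mathbb EC^*C$. By (3.1),
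$$m_2(C)=\|uu^*\|_2^2+\|v^*v\|_2^2+2\|H^\circ u^*\|_2^2+2\|v^*H^\circ\|_2^2+\|H^\circ\|_4^4 .$$
Both $uu^*$ and $v^*v$ have trace $N=\lambda M$. Hence $\|uu^*\|_2^2=1+\|uu^*-I\|_2^2$ and $\|v^*v\|_2^2=\lambda+\|v^*v-\lambda I\|_2^2$. ∎

Put $\varepsilon=(m_2(C)-1-\lambda)^{1/4}$, and assume for the rest of this section that $\varepsilon\le1$. Then $\|H\|_4\le K$ and $\|H^\circ\|_4\le\varepsilon$.

### 3.2. The gradient and the Hessian

Set $F_t(z)=F(e^{-t}z)$. For a list $V=(V_1,\dots,V_d)$ of matrices, let $\|V\|_p$ be the larger of its norms as a block row and as a block column. We write $\nabla F_t$ for the list $(\partial_iF_t)$ and $\nabla^2F_t$ for the block matrix $[\partial_i\partial_jF_t]$, both evaluated at $g$.

**Lemma 3.2.** *For $t\ge0$,*
$$\|\nabla F_t\|_2+\|\nabla F_t\|_4\le K\sqrt n\,e^{-nt},\qquad\|\nabla^2F_t\|_4\le Kn\varepsilon e^{-nt}.\tag{3.2}$$
*If $\Sigma_t$ denotes either $\sum_i\partial_iF_t(\partial_iF_t)^*$ or $\sum_i(\partial_iF_t)^*\partial_iF_t$, then*
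$$\|\Sigma_t-\mathbb E\Sigma_t\|_2\le Kn\varepsilon e^{-2nt}.\tag{3.3}$$

*Proof.* Let $\mathcal N$ be multiplication by $|\alpha|$. Only indices with $|\alpha|\le Ln$ occur, so we may take $\|\mathcal N\|\le Ln$. The Hankel matrix of $F_t$ is $H_t=e^{-t\mathcal N}He^{-t\mathcal N}$.

The function $w\mapsto w^{-n}w^{\mathcal N}Hw^{\mathcal N}$ is a polynomial, and its norm on the unit circle equals $\|H\|_4$. The maximum principle, applied also to $H^\circ$, gives
$$\|H_t\|_4\le Ke^{-nt},\qquad\|H_t^\circ\|_4\le\varepsilon e^{-nt}.$$

Define $(Dx)_{i,\alpha}=\sqrt{\alpha_i+1}\,x_{\alpha+e_i}$, so that $D^*D=\mathcal N$ and $D=D\Pi$. The Hankel matrices of the column gradient, the row gradient and the Hessian are $DH_t$, $H_tD^*$ and $DH_t^\circ D^*$. The $4$-norm bounds in (3.2) follow from (3.1). The $2$-norm bound follows from the orthogonality of monomials.

For the first choice of $\Sigma_t$, apply (3.1) to the row gradient. It shows that $\|\Sigma_t-\mathbb E\Sigma_t\|_2$ is the $2$-norm of $H_t\mathcal NH_t^*$ with its $(0,0)$ block removed. That matrix equals
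$$H_t^\circ\mathcal NH_t^*+(I-\Pi)H_t\mathcal N(H_t^\circ)^*,$$
so its norm is at most $2Ln\|H_t^\circ\|_4\|H_t\|_4$. The second choice is symmetric. ∎

### 3.3. Test functions

For $h(x)=\int e^{\mathrm i\omega x}\nu(d\omega)$, put
$$|h|_*=\int(1+|\omega|)^3\,|\nu|(d\omega),\qquad\varphi_h(Y)=N^{-1}\operatorname{Tr}h(\widehat Y).$$
We consider products $\psi=\varphi_{h_1}\varphi_{h_2}$ for which $[\psi]:=|h_1|_*|h_2|_*$ is finite. They have bounded continuous derivatives up to order three. Taking $h_2$ constant recovers a single trace. For a direction $U$, held fixed during differentiation, write
$$\partial_U=\sum_{a,b}U_{ab}\frac{\partial}{\partial Y_{ab}},\qquad\bar\partial_U=\sum_{a,b}\overline{U_{ab}}\frac{\partial}{\partial\overline{Y_{ab}}}.$$

**Lemma 3.3.** *For deterministic matrices, $|\psi(Y)-\psi(Y')|\le K[\psi]\|Y-Y'\|_2$. If $U,V$ are lists and $W$ is a block matrix with $W_{ij}=W_{ji}$, then*
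$$\Bigl|\sum_{i,j}\partial_{U_j}\bar\partial_{W_{ij}}\partial_{V_i}\psi(Y)\Bigr|\le K[\psi]\,\|U\|_2\|W\|_4\|V\|_4 .$$
*The same holds with $\partial$ and $\bar\partial$ exchanged.*

*Proof.* By linearity, take $h_l(x)=e^{\mathrm i\omega_lx}$. Then $\psi(Y)=N^{-2}\operatorname{Tr}\exp\mathrm i\bigl(J(Y)+J(Y)^*\bigr)$, where
$$J(Y)=\omega_1\begin{pmatrix}0&Y\\0&0\end{pmatrix}\otimes I+\omega_2\,I\otimes\begin{pmatrix}0&Y\\0&0\end{pmatrix}.$$
Applying $J$ to every block of a block matrix, and changing the normalization to $N^{-2}$, multiplies its Schatten norms by at most $K(|\omega_1|+|\omega_2|)$.

By Duhamel's formula and cyclicity of the trace, the third derivative is $\mathrm i^3$ times an average of the expressions
$$N^{-2}\operatorname{Tr}\bigl(J(U_j)E_1J(W_{ij})^*E_2J(V_i)E_3\bigr)$$
and of those with $U_j$ and $V_i$ exchanged. The $E_l$ are unitaries that do not depend on $i,j$. After summation, each expression is the trace of a block row times a block matrix times a block column. Hölder's inequality gives the bound. The Lipschitz estimate follows in the same way from the first derivative. ∎

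### 3.4. Gaussian replacement

The next lemma is proved in the Appendix.

**Lemma 3.4.** *Let $G=\sum_ig_iA_i$ be $N\times M$, and put $\delta=\|\mathbb EGG^*-I\|_1+\|\mathbb EG^*G-\lambda I\|_1$. Then $G$ can be coupled with a balanced Gaussian matrix $\widetilde G$ so that $\|G-\widetilde G\|_2\le4\sqrt\delta$. The construction is measurable in the covariance of $G$.*

**Proposition 3.5.** *There is a random matrix $\widetilde G$ which, conditionally on $g$, is a balanced Gaussian matrix, and which satisfies*
$$|\mathbb E\psi(C)-\mathbb E\psi(\widetilde G)|\le K[\psi]\,\varepsilon^{1/2}$$
*for every $\psi$ as above.*

*Proof.* Let $\beta^1,\dots,\beta^d$ be independent complex Brownian motions with $\mathbb E|\beta_t^i|^2=t$, independent of $g$. Define
$$G_t=\sqrt2\int_0^t\sum_i\partial_iF_s(g)\,d\beta_s^i,\qquad Y_t=F_t(g)+G_t .$$
Then $Y_0=C$, while $Y_\infty=G_\infty$ is circularly symmetric Gaussian given $g$. For fixed Brownian paths, $Y_t$ is a holomorphic polynomial in $g$.

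Since $\frac d{dt}F_t(g)=-\sum_jg_j\partial_jF_t(g)$, Itô's formula gives
$$\frac d{dt}\mathbb E\psi(Y_t)=\sum_j\mathbb E\Bigl[\bigl(-g_j\partial_{\partial_jF_t}-\bar g_j\bar\partial_{\partial_jF_t}+2\partial_{\partial_jF_t}\bar\partial_{\partial_jF_t}\bigr)\psi(Y_t)\Bigr].$$
We use the integration by parts formula $\mathbb E[g_j\Psi]=\mathbb E[\partial\Psi/\partial\bar g_j]$. By holomorphy, the derivative does not act on the direction $\partial_jF_t$. Thus
$$\mathbb E\bigl[g_j\partial_{\partial_jF_t}\psi(Y_t)\bigr]=\mathbb E\bigl[\partial_{\partial_jF_t}\bigl(\bar\partial_{\partial_jF_t}+\bar\partial_{\partial_jG_t}\bigr)\psi(Y_t)\bigr],$$
and similarly for $\bar g_j$. The terms without $\partial_jG_t$ cancel the Itô term.

In the remaining terms, condition on $g$ and integrate by parts in $\beta$. This gives
$$\mathbb E\bigl[\partial_{\partial_jF_t}\bar\partial_{\partial_jG_t}\psi(Y_t)\bigr]=2\int_0^t\sum_i\mathbb E\bigl[\partial_{\partial_jF_t}\bar\partial_{\partial_i\partial_jF_s}\partial_{\partial_iF_s}\psi(Y_t)\bigr]ds .$$
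Lemma 3.3, Hölder's inequality and (3.2) now yield
$$\begin{aligned}|\mathbb E\psi(C)-\mathbb E\psi(G_\infty)|&\le K[\psi]\int_0^\infty\!\!\int_0^t\|\nabla F_t\|_2\|\nabla^2F_s\|_4\|\nabla F_s\|_4\,ds\,dt\\&\le K[\psi]\,\varepsilon n^2\int_0^\infty\!\!\int_0^te^{-nt-2ns}\,ds\,dt\ \le\ K[\psi]\,\varepsilon .\end{aligned}$$
The order $n$ has cancelled.

The matrices $\mathbb E[G_\infty G_\infty^*\mid g]$ and $\mathbb E[G_\infty^*G_\infty\mid g]$ equal $2\int_0^\infty\Sigma_t\,dt$, for the two choices of $\Sigma_t$. Their means are $\mathbb ECC^*$ and $\mathbb EC^*C$, because $2\int_0^\infty me^{-2mt}dt=1$ for each degree $m$. By (3.3) and Lemma 3.1, they lie within $K\varepsilon$ of $I$ and $\lambda I$ in $\|\cdot\|_2$.

Apply Lemma 3.4 conditionally on $g$. We have $\mathbb E\delta\le K\varepsilon$, so $\|G_\infty-\widetilde G\|_2\le K\varepsilon^{1/2}$. The Lipschitz bound in Lemma 3.3 finishes the proof. ∎

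## 4. Quantitative bounds on the distance to the Marchenko–Pastur law

### 4.1. Balanced Gaussian matrices

We first show that the single quantity $\Theta$ controls the whole spectrum.

**Proposition 4.1.** *Let $G$ be a balanced Gaussian matrix with $\lambda\in[\Lambda^{-1},\Lambda]$. If $y=\operatorname{Im}z\in(0,1]$, then*
$$\mathbb E|s_G(z)-s_\lambda(z)|\le K(1+|z|)\,y^{-6}\,\Theta(G)^{1/8}.$$

*Proof.* Taking real and imaginary parts of the $g_i$, write $X=\widehat G=\sum_a\xi_aS_a$, with independent real standard Gaussians $\xi_a$ and Hermitian matrices $S_a$. Put
$$\Phi(Y)=\sum_aS_aYS_a=\operatorname{diag}\Bigl(\sum_iA_iY_{22}A_i^*,\ \sum_iA_i^*Y_{11}A_i\Bigr).$$
This map is completely positive, with $\|\Phi(I)\|\le\Lambda$.

On smooth matrix-valued functions of $\xi$, define the mutually adjoint operators
$$\mathsf aY=\sum_aS_a\,\partial_aY,\qquad\mathsf a^*Y=\sum_aS_a(\xi_a-\partial_a)Y .$$
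Their sum is left multiplication by $X$. For a deterministic matrix $D$, the relation $[\partial_a,\xi_b-\partial_b]=\delta_{ab}$ gives
$$\langle\mathsf a^*Y,D\,\mathsf a^*Z\rangle=\langle Y,\Phi(D)Z\rangle+\mathcal E(Y,D,Z),\qquad\mathcal E(Y,D,Z)=\sum_{a,b}\langle\partial_bY,S_aDS_b\,\partial_aZ\rangle.\tag{4.1}$$

Suppose that $D=\operatorname{diag}(d_1I_N,d_2I_M)$. The list $(S_a)$ is a unitary linear transform of the list $(V_c)$ consisting of the matrices $\begin{pmatrix}0&A_i\\0&0\end{pmatrix}$ and their adjoints. So the block matrix with $(b,a)$ entry $S_aDS_b$ is unitarily equivalent to the one with $(e,c)$ entry $V_cDV_e^*$. The latter is $d_2T'\oplus d_1T\oplus0$. By (1.3),
$$|\mathcal E(Y,D,Z)|\le\|D\|\,\Theta^{1/4}\,\|\operatorname{col}(\partial_aY)\|_2\,\|\operatorname{col}(\partial_aZ)\|_4,\tag{4.2}$$
where $\operatorname{col}$ denotes a block column.

Set
$$R=(z-X)^{-1},\qquad B=\operatorname{diag}(b_1I_N,b_2I_M),\qquad\eta=\Phi(R-B)R .$$
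By (1.6), $B^{-1}=z-\Phi(B)$. Since $\partial_aR=RS_aR$, we have $\mathsf aR=\Phi(R)R=\Phi(B)R+\eta$. The equation $(z-X)R=I$ therefore becomes
$$R=B+B\,\mathsf a^*R+B\eta.\tag{4.3}$$

Put $J=-\operatorname{Im}B>0$ and $Q=(y+\Phi(J))^{-1}$. Both are scalar on each of the two diagonal blocks. Taking imaginary parts in the equation for $B$ gives
$$BQ^{-1}B^*=J,\qquad y/K\le Q\le1/y .$$

Pair (4.3) with $\mathsf a^*(Q\eta)$. The left side gives $\langle Q\eta,\Phi(B)R+\eta\rangle$. The constant $B$ contributes zero, and (4.1) applies to the middle term. Hence
$$\langle\eta,Q\eta\rangle=\langle\mathsf a^*(Q\eta),B\eta\rangle+\mathcal E(Q\eta,B,R).$$
By Cauchy–Schwarz, (4.1) and $\Phi(J)=Q^{-1}-y$,
$$\begin{aligned}2|\langle\mathsf a^*(Q\eta),B\eta\rangle|&\le\langle\mathsf a^*(Q\eta),J\,\mathsf a^*(Q\eta)\rangle+\langle\eta,Q\eta\rangle\\&=2\langle\eta,Q\eta\rangle-y\|Q\eta\|_2^2+\mathcal E(Q\eta,J,Q\eta).\end{aligned}$$
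Combining the last two displays,
$$y\|Q\eta\|_2^2\le2|\mathcal E(Q\eta,B,R)|+|\mathcal E(Q\eta,J,Q\eta)|.\tag{4.4}$$

The column $\operatorname{col}(\partial_aR)$ has operator norm at most $Ky^{-2}$. We also have
$$\partial_a\eta=\Phi(\partial_aR)R+\Phi(R-B)\partial_aR,$$
and $\Phi$ has completely bounded norm at most $\Lambda$. So $\operatorname{col}(\partial_a(Q\eta))$ has operator norm at most $Ky^{-4}$. These columns have rank at most $N+M$, and the same bounds therefore hold for their Schatten norms. As $\|B\|,\|J\|\le1/y$, (4.2) bounds the right side of (4.4) by $Ky^{-9}\Theta^{1/4}$. Thus
$$\|\eta\|_2\le Ky^{-6}\Theta^{1/8}.$$

Finally, the diagonal blocks of $\Phi(Y)$ have traces $\lambda\operatorname{Tr}Y_{22}$ and $\operatorname{Tr}Y_{11}$. Since $s_G-s_\lambda=N^{-1}\operatorname{Tr}(R-B)$,
$$\mathbb E|s_G-s_\lambda|\le K\|\Phi(R-B)\|_1=K\|\eta(z-X)\|_1\le K(1+|z|)\|\eta\|_2.\qquad∎$$

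### 4.2. Proof of Theorem 1.8

Both $\mathbb E\mu_C$ and $\mu_\lambda$ have mean $1$, so $\mathbb EW_1\le2$ and we may assume $\Delta\le1$. We use $\Delta$ only as an upper bound for the moment errors, so we may also assume $\Delta>0$. Then $\varepsilon\le\Delta^{1/4}$. Let $\widetilde G$ be given by Proposition 3.5, and let $\Theta$ be the random variable $\Theta(\widetilde G)$, computed conditionally on $g$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

*Step 1: the four moments bound $\Theta$.* Proposition 3.5 does not compare moments. However, we only need a one-sided comparison, for a polynomial that is positive at infinity. Put
$$p(x)=x^8-4(1+\lambda)x^6,\qquad c_\lambda=m_4(\lambda)-4(1+\lambda)m_3(\lambda).$$
By (1.1) and the definition of $\Delta$,
$$\mathbb E\varphi_p(\widetilde G)=2c_\lambda+2\,\mathbb E\Theta,\qquad\mathbb E\varphi_p(C)\le2c_\lambda+K\Delta .$$

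For $\ell^2\ge4(1+\Lambda)$, let $h(x)=p(x)\chi(x/\ell)$. Then $0\le p-h\le\ell^{-8}x^{16}$, and $|h|_*\le K\ell^8$ by scaling. Apply (1.5) conditionally on $g$, and then Proposition 3.5:
$$\mathbb E\varphi_p(\widetilde G)\le\mathbb E\varphi_h(\widetilde G)+K\ell^{-8}\le\mathbb E\varphi_p(C)+K\ell^8\Delta^{1/8}+K\ell^{-8}.$$
The choice $\ell^8=(4+4\Lambda)^4\Delta^{-1/16}$ gives
$$\mathbb E\Theta\le K\Delta^{1/16}.\tag{4.5}$$

*Step 2: Cauchy transforms.* Let $y=\operatorname{Im}z\in(0,1]$, and now take
$$h(x)=\frac1{z-x}-\frac{s_\lambda(z)}{1+\lambda^{-1}} .$$
Then $\varphi_h(Y)=s_Y(z)-s_\lambda(z)$ and $|\varphi_h|\le K/y$. The formula $(z-x)^{-1}=-\mathrm i\int_0^\infty e^{\mathrm i\omega(z-x)}d\omega$ shows that $|h|_*\le Ky^{-4}$.

Apply Proposition 3.5 to $\psi=\varphi_h\varphi_{\bar h}$, and Proposition 4.1 conditionally on $g$. With Jensen's inequality and (4.5), we obtain
$$\begin{aligned}\mathbb E|s_C(z)-s_\lambda(z)|^2&\le K(1+|z|)y^{-7}(\mathbb E\Theta)^{1/8}+Ky^{-8}\Delta^{1/8}\\&\le K(1+|z|)y^{-8}\Delta^{1/128}.\end{aligned}\tag{4.6}$$

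*Step 3: smoothing.* Let $\sigma_C$ and $\sigma_\lambda$ be the measures, of mass $1+\lambda^{-1}$, whose Cauchy transforms are $s_C$ and $s_\lambda$. If $w$ is $1$-Lipschitz and $w(0)=0$, then
$$2\int w\,d(\mu_C-\mu_\lambda)=\int w(x^2)\,d(\sigma_C-\sigma_\lambda)(x).$$
For $\ell\ge1$, put $u(x)=w(x^2)\chi(x/\ell)$. We have
$$|w(x^2)-u(x)|\le\ell^{-2}x^4,\qquad|u|\le4\ell^2,\qquad|u(x+t)-u(x)|\le K\ell^2|t|^{1/2}.$$
Convolution with the Poisson kernel at height $y$ therefore changes $u$ by at most $K\ell^2\sqrt y$. Taking the supremum over $w$,
$$W_1(\mu_C,\mu_\lambda)\le\ell^{-2}\!\int x^4\,d(\sigma_C+\sigma_\lambda)+K\ell^2\sqrt y+K\ell^2\!\int_{-2\ell}^{2\ell}|s_C-s_\lambda|(x+\mathrm iy)\,dx .$$
Take expectations, use (4.6), and set $y=\ell^{-8}$. This gives
$$\mathbb EW_1(\mu_C,\mu_\lambda)\le K\bigl(\ell^{-2}+\ell^{36}\Delta^{1/256}\bigr).$$
Choosing $\ell^{38}=\Delta^{-1/256}$ proves the theorem with $c=1/4864$. ∎

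### 4.3. Proof of Theorem 1.2

Assume (1). Since $m_1(C_k)\to1$, we may rescale so that $m_1(C_k)=1$. Apply Theorem 1.8 with $\lambda_k=N_k/M_k$. The moment errors tend to zero and $\mu_{\lambda_k}\to\mu_\lambda$, so (2) holds.

Conversely, (2) implies that $\mathbb E\mu_{C_k}\to\mu_\lambda$ weakly. If the fifth moments are bounded, the first four converge by uniform integrability. ∎

## Appendix: Proof of Lemma 3.4

We shrink $G$ where its variance is too large, and then add independent noise where it is too small. Let $\Sigma=\mathbb EGG^*$ and $\Sigma'=\mathbb EG^*G$. By functional calculus, put
$$U=\max(\Sigma,1)^{-1/2},\qquad V=\max(\lambda^{-1}\Sigma',1)^{-1/2},\qquad G_1=UGV .$$
Since $U$ and $V$ are contractions, the matrices
$$D=I-\mathbb EG_1G_1^*,\qquad D'=\lambda I-\mathbb EG_1^*G_1$$
are positive semidefinite. They have the same trace $N\tau$, where $\tau=1-\|G_1\|_2^2$.

The inequality $(\sqrt x-\sqrt a)_+^2\le(x-a)_+$ gives $\|G-UG\|_2^2\le\delta$ and $\|G-GV\|_2^2\le\delta$. Hence $\|G-G_1\|_2\le2\sqrt\delta$. Moreover,
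$$\|G\|_2^2-\|G_1\|_2^2\le N^{-1}\operatorname{Tr}(\Sigma-I)_++N^{-1}\operatorname{Tr}(\Sigma'-\lambda I)_+\le\delta .$$
As $|1-\|G\|_2^2|\le\delta$, we obtain $\tau\le2\delta$.

If $\tau=0$, take $\widetilde G=G_1$. Otherwise let $Z$ be an independent $N\times M$ matrix of independent standard complex Gaussians, and set
$$\widetilde G=G_1+(N\tau)^{-1/2}D^{1/2}Z\,D'^{1/2}.$$
The added term contributes $D$ to $\mathbb E\widetilde G\widetilde G^*$ and $D'$ to $\mathbb E\widetilde G^*\widetilde G$, so $\widetilde G$ is balanced. The added term has $2$-norm $\sqrt\tau$, and thus $\|G-\widetilde G\|_2\le(2+\sqrt2)\sqrt\delta$. ∎

## References

[1] Z. Bai and W. Zhou. Large sample covariance matrices without independence structures in columns. *Statist. Sinica* 18 (2008).

[2] A. S. Bandeira, M. T. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.* 234 (2023).

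[3] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti and R. Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982.

[4] A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti and R. Wang. Convergence of Kikuchi matrices to $\Gamma$-independent and $q$-Gaussian limits. arXiv:2610.02008.

[5] A. S. Bandeira, K. Lucca, P. Nizić-Nikolac and R. van Handel. Matrix chaos inequalities and chaos of combinatorial type. *Proc. STOC* (2025).

[6] M. Banna, I.-M. Dabo and F. Merlevède. Spectral universality for matrices with non-linear correlated entries. arXiv:2609.39793.

[7] M. Bożejko and R. Speicher. An example of a generalized Brownian motion. *Comm. Math. Phys.* 137 (1991).

[8] A. Buchholz. Operator Khintchine inequality in non-commutative probability. *Math. Ann.* 319 (2001).

[9] G. Cébron. A quantitative fourth moment theorem in free probability theory. *Adv. Math.* 380 (2021).

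[10] S. Chatterjee. Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* 143 (2009).

[11] Z. Chen and X.-D. Li. Fourth-moment theorems for sums of multiple Wigner integrals. arXiv:2611.11415.

[12] F. R. K. Chung, R. L. Graham and R. M. Wilson. Quasi-random graphs. *Combinatorica* 9 (1989).

[13] A. Deya, S. Noreddine and I. Nourdin. Fourth moment theorem and $q$-Brownian chaos. *Comm. Math. Phys.* 321 (2013).

[14] R. Herry, D. Malicet and G. Poly. Superconvergence phenomenon in Wiener chaoses. *Ann. Probab.* 52 (2024).

[15] S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.

[16] S. Janson, J. Peetre and R. Rochberg. Hankel forms and the Fock space. *Rev. Mat. Iberoamericana* 3 (1987), 61–138.

[17] T. Kemp, I. Nourdin, G. Peccati and R. Speicher. Wigner chaos and the fourth moment. *Ann. Probab.* 40 (2012), 1577–1635.

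[18] C. A. McCarthy. $c_p$. *Israel J. Math.* 5 (1967).

[19] J. A. Mingo and R. Speicher. *Free Probability and Random Matrices*. Springer, 2017.

[20] I. Nourdin and G. Peccati. Poisson approximations on the free Wigner chaos. *Ann. Probab.* 41 (2013).

[21] D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. *Ann. Probab.* 33 (2005).

[22] J. A. Tropp. Second-order matrix concentration inequalities. *Appl. Comput. Harmon. Anal.* 44 (2018).

[23] D. Voiculescu. Limit laws for random matrices and free products. *Invent. Math.* 104 (1991).

[24] P. Yaskov. The necessary and sufficient conditions in the Marchenko–Pastur theorem. arXiv:1511.02711.
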